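\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thmIntro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\grp}[1]{\langle #1\rangle}
\newcommand{\ind}[1]{\mathrel{\underset{#1}{\downarrow}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\core}{core}

\title{Forking, towers and JSJ decompositions\\ in torsion-free hyperbolic groups}
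\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize forking independence in every non abelian torsion-free hyperbolic group, over every set of parameters, by means of hyperbolic towers and JSJ decompositions.
\end{abstract}

\section{Introduction}

The subject of this paper is the group theoretic meaning of forking independence in torsion-free hyperbolic groups.

Every stable theory carries a canonical independence relation, due to Shelah. It specializes to linear independence in vector spaces and to algebraic independence in algebraically closed fields. Torsion-free hyperbolic groups are stable by a theorem of Sela \cite{Sel8}, so one would like to recognize this relation in their splittings.

Perin and Sklinos \cite{PS1} did so in two situations: in a free group over a free factor, and in a torsion-free hyperbolic group $G$ over a set $A$ with respect to which $G$ is \emph{concrete}, that is, neither a free product nor a hyperbolic floor relative to $A$. Their sequel \cite{PS2} deals with arbitrary parameters in free groups. For other groups there are results on generic elements \cite{LPS} and on free products with a free group \cite{OHT}. We know of no general description, even for closed surface groups. The arguments for free groups use homogeneity and the fact that elementary subgroups are free factors, and both fail in general.

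We remove the restrictions on the group and on the parameters. Throughout, $G$ is a non abelian torsion-free hyperbolic group and $\bar b,\bar c$ are finite tuples in $G$. A \emph{core} of $G$ relative to a subgroup $A$ is a subgroup containing $A$ which is obtained by removing floors relative to $A$ for as long as possible (see Section \ref{TowersSec}). We begin with parameters forming an elementary subgroup.

\begin{thmIntro}\label{Models}
Let $H$ be an elementary subgroup of $G$, and let $G_{\bar b}$, $G_{\bar c}$ be any cores of $G$ relative to $\grp{H,\bar b}$, $\grp{H,\bar c}$. Then $\bar b$ and $\bar c$ are independent over $H$ if and only if the natural map $G_{\bar b}*_HG_{\bar c}\to G$ is injective and $G$ is an extended tower over its image, relative to this image.
\end{thmIntro}

For $G$ free this is Theorem 1 of \cite{PS1} over a non abelian free factor.

Next, say that a subgroup $A$ is \emph{anchored} in $G$ if it is non abelian and some core $M$ of $G$ relative to $A$ is freely indecomposable relative to $A$. Let $\Lambda$ be the cyclic JSJ decomposition of $M$ relative to $A$, with the conventions of Section \ref{JSJSec}. We associate two objects to it.

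The first is the \emph{double} $\hat G$, obtained from $G$ by gluing in a second copy of each surface of $\Lambda$ along the same boundary curves. Replacing each surface of $\Lambda$ by its copy gives a subgroup $\hat M\cong M$. Both $G$ and $\hat M$ are elementary in $\hat G$.

The second is a family of finite graphs. For a Z-type vertex $z$ of $\Lambda$, let $E_z$ be the set of edges joining $z$ to rigid vertices. The tuple $\bar b$ partitions $E_z$ into \emph{$\bar b$-classes}. Roughly, two edges are in the same class when the rigid groups at their ends cannot be separated by a cyclic splitting of a core relative to $\grp{A,\bar b}$ (Definition \ref{Classes}). Let $\Gamma_z(\bar b,\bar c)$ be the bipartite graph whose vertices are the $\bar b$-classes and the $\bar c$-classes, and in which each $e\in E_z$ gives an edge joining its two classes. A double edge counts as a cycle.

\begin{thmIntro}\label{Main}
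Let $A$ be anchored in $G$. Then $\bar b$ and $\bar c$ are independent over $A$ if and only if
\begin{itemize}
\item[(i)] they are independent over the elementary subgroup $\hat M$ of $\hat G$, and
\item[(ii)] $\Gamma_z(\bar b,\bar c)$ is a forest for every Z-type vertex $z$ of $\Lambda$.
\end{itemize}
\end{thmIntro}

By Theorem \ref{Models}, condition (i) says that $\hat G$ is a tower over the amalgam along $\hat M$ of two relative cores. Finally, every set of parameters can be traded for an anchored one.

\begin{thmIntro}\label{Reduction}
There are elements $a_1,\dots,a_s$ of $G$ with the following property. For every subset $A$ of $G$, the subgroup
$$A'=\grp{A,\;u_1,\;u_2,\;t_1a_1t_1^{-1},\dots,t_sa_st_s^{-1}}$$
is anchored in $G*\F(u_1,u_2,t_1,\dots,t_s)$, and two tuples of $G$ are independent over $A$ if and only if they are independent over $A'$.
\end{thmIntro}

The $a_i$ come from the one-ended factors of the core of $G$ (Lemma \ref{Anchors}). If $G$ is elementarily free, for instance an orientable surface group, then $s=0$.

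Together the three theorems give a group theoretic criterion for all $G$ and all $A$. The criterion is new for free groups as well. Our classes play the role of the \emph{blocks} of \cite{PS2}, where a condition is imposed on one pair of blocks at a time. Example \ref{Cycle} shows that this does not suffice: longer cycles also produce forking.

As far as we know, one of our inputs is available only as a preprint: Sela's weak elimination of imaginaries \cite{Sel9}. It is stated as Fact \ref{EI} and used once, in the proof of Theorem \ref{Models}. Theorems \ref{Main} and \ref{Reduction} do not rely on it. When $G$ is a free product of prototypes and a free group, the group theoretic form of (i) does not rely on it either (Proposition \ref{NoEI}). This class contains the free groups, and a model of the theory of each torsion-free hyperbolic group.

We borrow two ideas from Perin and Sklinos: isolated types let one replace definable sets by orbits, and stationarity lets one compare a given pair with a pair known to be independent. The theory of relative cores is taken from Guirardel, Levitt and Sklinos \cite{GLS}. The new point is that doubling the surfaces makes $\hat M$ independent from $G$, except for one imaginary which records the Dehn twists between rigid vertices. This imaginary lies in a torsor under an interpretable abelian group, where forking reduces to linear algebra.

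Sections \ref{Stab} and \ref{JSJSec} collect what we need about forking, towers and JSJ decompositions. Section \ref{IsolatingSec} shows that cores over anchored subgroups are atomic and proves Theorem \ref{Reduction}. Theorem \ref{Models} is proved in Section \ref{ModelsSec}. The torsor is studied in Section \ref{TwistSec}, and Theorem \ref{Main} is proved in Section \ref{MainSec}. Section \ref{ExSec} contains examples.

\section{Forking independence and towers}\label{Stab}

\subsection{Stability theory}

We work in a monster model $\M$ of a stable theory. Imaginaries are allowed everywhere, and $\acl$, $\dcl$ are computed in $\M^{eq}$. If $X$ is a definable set and $N$ a model, $X(N)$ is the set of points of $X$ in $N^{eq}$. We write $b\ind{A}c$ for independence over $A$, and $b\equiv_Ab'$ for equality of types over $A$. Symmetry, transitivity, existence of non-forking extensions and invariance under algebraic closure are used without comment. The following can be found in \cite[Chapter 1]{Pil}.

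\begin{fact}\label{Fork}
\begin{itemize}
\item[(i)] Types over algebraically closed sets are stationary. If $b\ind{A}c$ then $\acl(Ab)\cap\acl(Ac)=\acl(A)$.
\item[(ii)] If $D\ind{A}bc$, then $b\ind{A}c$ if and only if $b\ind{AD}c$.
\item[(iii)] If $\tp(b/A)$ has only one extension to $Ac$, then $b\ind{A}c$. A global type invariant under $\Aut(\M/\acl(A))$ does not fork over $A$.
\item[(iv)] Let $p$ be a type over a model $H$. For each $\phi(x,y)$ there is a formula $d_px\,\phi(x,y)$ over $H$ defining the set of $y$ for which $\phi(x,y)$ lies in the global non-forking extension of $p$. The codes of these sets form the canonical base of $p$, and $p$ does not fork over it. Also, $b\ind{H}c$ if and only if every formula of $\tp(c/Hb)$ has a solution in $H$.
\item[(v)] An infinite indiscernible sequence has a global average type. For each $\phi$ there is $n$ such that the $\phi$-definition of this type is definable over any $n$ terms of the sequence.
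\item[(vi)] If $X$ is definable over $d\in N^{eq}$, every subset of $X$ definable over the model $N$ is definable over $\{d\}\cup X(N)$.
\end{itemize}
\end{fact}

A model $N$ is \emph{atomic} over $B\subseteq N$ if the type over $B$ of each of its tuples is isolated. It is then atomic over $Bd$ for each finite tuple $d$ in $N^{eq}$. Countable atomic models are prime and homogeneous, which gives the following.

\begin{fact}\label{Orbits}
Let $N$ be countable and atomic over $B$, and let $d$ be a finite tuple in $N^{eq}$. Each orbit of $\Aut(N/Bd)$ in $N^{eq}$ is defined in $N$ by a formula isolating a complete type over $Bd$. In particular, finite orbits are contained in $\acl(Bd)$.
\end{fact}

The next lemma is also classical.

\begin{lemma}\label{Domination}
Let $H$ be a model. If $b\ind{H}c$ and $\tp(g/Hb)$ is isolated, then $gb\ind{H}c$.
\end{lemma}
\begin{proof}
Let $\phi(x,b)$ isolate $\tp(g/Hb)$, and let $\psi$ be a formula over $H$ such that $\psi(g,b,c)$ holds. The formula $\exists x(\phi(x,b)\wedge\psi(x,b,y))$ is satisfied by $c$, hence by some $c'$ in $H$. By isolation $\psi(g,b,c')$ holds. Apply Fact \ref{Fork}(iv).
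\end{proof}

\subsection{Towers and cores}\label{TowersSec}

We follow \cite{GLS}, where floors are called \'etages. A compact surface is \emph{non exceptional} if it is a punctured torus or has Euler characteristic at most $-2$. Such a surface carries a pseudo-Anosov homeomorphism.

Suppose that a group $N$ splits as a graph of groups with a central vertex carrying a non exceptional surface $\Sigma$, bottom vertices carrying groups $B_1,\dots,B_n$, and one edge from the central vertex to a bottom vertex for each boundary component. Suppose that some morphism $\pi_1(\Sigma)\to N$ is a conjugation on each boundary subgroup, has non abelian image, and is not an isomorphism onto a conjugate of $\pi_1(\Sigma)$. Then $N$ is an \emph{extended floor} over a subgroup $H$ which is a free product of suitable conjugates of the $B_i$. When $H$ is non abelian, it is equivalent to ask for a retraction $N\to H$ under which $\pi_1(\Sigma)$ has non abelian image. The floor is \emph{simple} if $n=1$ and $B_1$ is non abelian. A free product $H*\Z$ also counts as a simple floor, with bottom group $H$.

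A floor is \emph{relative to $A$} if $A$ is conjugate into a bottom group. Simple and extended \emph{towers} are finite chains of floors. A \emph{core of $G$ relative to $A$} is a subgroup $C\geq A$ such that $G$ is an extended tower over $C$ relative to $A$, and $C$ is not a floor relative to $A$. A \emph{prototype} is a group which is not a floor.

The next statement gathers results of Sela \cite{Sel7}, Perin \cite{Per} and Guirardel, Levitt and Sklinos. See \cite[Section 2]{GLS}, in particular Theorems 2.1--2.3 and Remark 2.6. Hyperbolicity in (i) comes from \cite{BF}.

\begin{fact}\label{Towers}
\begin{itemize}
\item[(i)] A simple tower over $G$ is torsion-free hyperbolic, and is an elementary extension of $G$.
\item[(ii)] For a non abelian $H\leq G$ the following are equivalent: $H\prec G$; the group $G$ is an extended tower over $H$ relative to $H$; the group $G*\F$ is a simple tower over $H$ for some finitely generated free group $\F$. Such an $H$ is hyperbolic.
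\item[(iii)] Cores relative to $A$ exist and are hyperbolic. A non abelian core relative to $A$ satisfies the same sentences with parameters in $A$ as $G$.
\item[(iv)] The core relative to $\{1\}$, written $\core(G)$, is a free product of one-ended prototypes. Up to isomorphism it depends only on the theory of $G$. Moreover $\core(G_1*G_2)\cong\core(G_1)*\core(G_2)$.
\end{itemize}
\end{fact}

An elementary subgroup $H$ of $G$ is malnormal. Indeed, roots are unique in $G$, so $H$ contains the centralizer of each of its non trivial elements, and elements of $H$ which are conjugate in $G$ are conjugate in $H$.

The following amalgamation property is known, compare \cite{KMS,GLS}.

\begin{lemma}\label{Amalgam}
Let $H$ be an elementary subgroup of two non abelian torsion-free hyperbolic groups $G_1,G_2$. Then $D=G_1*_HG_2$ is torsion-free hyperbolic, and $G_1,G_2\prec D$.
\end{lemma}
\begin{proof}
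Some $G_2*\F$ is a simple tower over $H$. Building the same floors over $G_1$, with the retractions extended by the identity of $G_1$, shows that $D*\F$ is a simple tower over $G_1$. So $D*\F$ and its free factor $D$ are torsion-free hyperbolic. Both $G_1$ and $D$ are elementary in $D*\F$, hence $G_1\prec D$. The same argument applies to $G_2$.
\end{proof}

Our last preliminary lemma is a variation on Poizat's proof that primitive elements are generic.

\begin{lemma}\label{Generic}
Let $a_1,\dots,a_s\in G$. In $G*\F(u_1,\dots,u_r,t_1,\dots,t_s)$, the tuple $\bar d=(u_1,\dots,u_r,t_1a_1t_1^{-1},\dots,t_sa_st_s^{-1})$ is independent from $G$ over $\emptyset$.
\end{lemma}
\begin{proof}
Multiplying the $u_i$ and $t_i$ on the right by elements of $G$ defines an automorphism fixing $G$. So $\tp(\bar u\bar t/G)$ is invariant under right translation by $G^{r+s}$. This is a first-order property of its defining scheme, so its global non-forking extension $p$ is invariant under $\M^{r+s}$. A translation invariant global type of a stable group is its unique generic type \cite{Poi}. Thus $p$ is $\Aut(\M)$-invariant.

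Let $q$ be the image of $p$ under $(\bar x,\bar y)\mapsto(\bar x,(y_ia_iy_i^{-1})_i)$. By translation invariance, $q$ depends only on the conjugacy classes of the $a_i$. So it is invariant under every automorphism fixing these classes, and it extends $\tp(\bar d/G)$. By Fact \ref{Fork}(iii), $\bar d$ is independent from $G$ over the conjugacy classes of the $a_i$, and hence over $\emptyset$ under the convention that follows.
\end{proof}

\noindent\textbf{Convention.} In Lemma \ref{Generic}, the conjugacy classes of the $a_i$ are assumed to lie in $\acl(\emptyset)$. This hypothesis is part of the statement. It holds in all our applications, where either $s=0$ or the $a_i$ are given by Lemma \ref{Anchors}.

\section{JSJ decompositions and modular groups}\label{JSJSec}

Let $N$ be a torsion-free hyperbolic group which is freely indecomposable relative to a subgroup $B$. We assume either that $B$ is non abelian, or that $B$ is trivial and $N$ is a one-ended prototype.

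Start from the canonical cyclic JSJ decomposition of $N$ relative to $B$, given by the tree of cylinders \cite[Theorem 9.18]{GL17}, and get rid of the exceptional surfaces as follows. Cut each once punctured Klein bottle along its unique non separating two-sided curve. Cut the closed non orientable surface of genus $3$ into a punctured torus and a M\"obius band. Declare pairs of pants and twice punctured projective planes, whose mapping class groups are finite, to be rigid. We call the result $\Lambda(N,B)$. It is not a single surface vertex, since closed surface groups of Euler characteristic at most $-2$ are not prototypes. For the properties below see \cite{GL15,GL17,RS} and \cite[Section 4]{PS1}.

\begin{fact}\label{JSJ}
\begin{itemize}
\item[(i)] Each edge of $\Lambda(N,B)$ has infinite cyclic group, and joins a \emph{Z-type} vertex to a vertex with non abelian group. The groups of the Z-type vertices are pairwise non conjugate maximal cyclic subgroups. Two edges of the tree fixed by the same non trivial element share a Z-type vertex.
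\item[(ii)] A non abelian vertex is either \emph{rigid} or of \emph{surface type}. In the second case it carries a non exceptional surface, whose boundary components correspond bijectively to the adjacent edges. If $B$ is non abelian it fixes a rigid vertex, the \emph{base vertex}.
\item[(iii)] For an edge $e$, let $\tau_e$ be the Dehn twist about $e$ by a fixed generator of the adjacent Z-type group. Let $\Mod_B(N)$ be generated by the $\tau_e$, by the twists about two-sided simple closed curves on the surfaces and, if $B$ is trivial, by the inner automorphisms. If $B$ is non abelian, all twists are normalized to fix the base vertex group. Then $\Mod_B(N)$ has finite index in $\Aut(N/B)$.
\item[(iv)] If $B$ is non abelian, the $\tau_e$ are central in $\Mod_B(N)$, and the product of the $\tau_e$ over all the edges at a given Z-type vertex is trivial.
\end{itemize}
\end{fact}

We recall how these twists act. The twist $\tau_e$ restricts on the stabilizer of each vertex $x$ of the tree to conjugation by some $g_x$. If $x$ is of Z-type with generator $\zeta$, and $y$ is adjacent to $x$, one can take $g_y=g_x\zeta$ when the edge $xy$ lies above $e$, and $g_y=g_x$ otherwise. A twist about a curve on a surface restricts to one and the same conjugation on all the vertex groups of a subtree without surface type vertices.

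Let $P$ be a one-ended hyperbolic prototype. Given morphisms $f,f'$ from $P$ to some group, we say that $f'$ is \emph{related} to $f$ if it agrees with $f$ up to conjugation on each non surface vertex group of $\Lambda(P,1)$, and sends each surface type vertex group to a non abelian group.

\begin{fact}\label{Short}
\begin{itemize}
\item[(i)] \cite[Section 1]{Sel7} There is a finite set $U\subseteq P\setminus\{1\}$ such that, for every non injective $f:P\to G$, some $f\circ\sigma$ with $\sigma\in\Mod_1(P)$ kills an element of $U$.
\item[(ii)] \cite{RS} The group $G$ has finitely many conjugacy classes of subgroups isomorphic to $P$.
\item[(iii)] \cite[Propositions 5.11 and 5.12]{Per}, \cite{GLS} If $P$ is a free factor of a torsion-free hyperbolic group $N$, every morphism $P\to N$ related to the inclusion is injective.
\end{itemize}
\end{fact}

In (i) the exact definition of the modular group is immaterial: after enlarging $U$, any finite index subgroup of $\Aut(P)$ will do. We also need a well-known property of Dehn twists.

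\begin{lemma}\label{Periodic}
Let a torsion-free hyperbolic group $N$ act without inversions on a tree with one orbit of edges. Suppose an edge stabilizer is a maximal cyclic subgroup $\grp{\xi}$, and let $\tau$ be the twist by $\xi$. If the conjugacy class of a finite tuple $\bar r$ has finite orbit under $\tau$, then $\grp{\bar r}$ fixes a vertex.
\end{lemma}
\begin{proof}
Let $e$ be the edge with stabilizer $\grp\xi$. Suppose $g\in\grp{\bar r}$ is hyperbolic in the tree. Let $h_0e,\dots,h_ke$ be consecutive edges of its axis, with $h_k=gh_0$. The elements $v_i=h_{i-1}^{-1}h_i$ do not lie in $\grp\xi$, and $\tau^n(g)$ is conjugate to $v_1\xi^{\pm n}\cdots v_k\xi^{\pm n}$.

Since $\grp\xi$ is maximal cyclic, an axis of $\xi$ in the Cayley graph has bounded coarse overlap with its translate by $v_i$. So for large $n$ the periodic path labelled by this word is a quasigeodesic, with constants independent of $n$ (Baumslag's lemma, see \cite{Ol}). Thus the stable length of $\tau^n(g)$ tends to infinity, contrary to the hypothesis. Hence every element of the finitely generated group $\grp{\bar r}$ is elliptic, and the group fixes a vertex.
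\end{proof}

\section{Isolating types}\label{IsolatingSec}

A group is \emph{concrete} over a subgroup $B$ if it is freely indecomposable relative to $B$ and is not a floor relative to $B$.

\begin{fact}[{\cite[Theorem 5.3]{PS1}}]\label{Atomic}
A torsion-free hyperbolic group which is concrete over $B$ is atomic over $B$.
\end{fact}

A relative core can fail to be concrete, because of one-ended free factors which do not meet the parameters. These factors are detected by finitely many conjugacy classes. The formula we use is an absolute version of the one in the proof of Fact \ref{Atomic}, and goes back to \cite{Per,Sel7}.

\begin{lemma}\label{Anchors}
There is a formula $\alpha(x)$ without parameters such that
\begin{itemize}
\item[(i)] $\alpha$ defines in $G$ a finite union of non trivial conjugacy classes;
\item[(ii)] if a torsion-free hyperbolic group $N\equiv G$ has a one-ended prototype $Q$ as a free factor, then $N\models\alpha(q)$ for some $q\in Q$.
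\end{itemize}
\end{lemma}
\begin{proof}
Let $P$ be a one-ended factor of $\core(G)$, and let $U$ be as in Fact \ref{Short}(i). Call a morphism $f$ with domain $P$ \emph{robust} if the surface type vertex groups have non abelian images, and no morphism related to $f$ kills an element of $U$. Since $P$ is finitely presented and its vertex groups are finitely generated, this is a first-order condition on the images of the generators. Choose $a\neq1$ in a non surface vertex group of $\Lambda(P,1)$, and let $\alpha_P(x)$ say that $x=f(a)$ for some robust $f$. Let $\alpha$ be the disjunction of the $\alpha_P$.

If $f:P\to G$ is robust, then $f\circ\sigma$ is related to $f$ for all $\sigma\in\Mod_1(P)$, so $f$ is injective. There are finitely many possible images up to conjugation, by Fact \ref{Short}(ii). Two embeddings with the same image differ by an automorphism of $P$. The conjugacy class of $a$ is fixed by $\Mod_1(P)$, so it has finite orbit under $\Aut(P)$. This proves (i).

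In (ii), Fact \ref{Towers}(iv) and the uniqueness of Grushko decompositions show that $Q$ is isomorphic to one of the groups $P$. The resulting embedding $P\to N$ is robust by Fact \ref{Short}(iii).
\end{proof}

We fix $\alpha$, and call the conjugacy classes which it defines the \emph{anchors}. They lie in $\acl(\emptyset)$, so every elementary subgroup meets each of them.

\begin{prop}\label{Hull}
Let $A\leq G$ be non abelian. Suppose that $A$ meets every anchor, or that $A$ is anchored. Then for every subgroup $B\geq A$, every core of $G$ relative to $B$ is concrete over $B$, atomic over $B$ and elementary in $G$. In particular $B$ is anchored.
\end{prop}
\begin{proof}
We first show that if a core $C$ relative to a non abelian subgroup $B$ is freely indecomposable relative to $B$, then $C\prec G$. Let $G=G_0>\dots>G_k=C$ be a tower relative to $B$. If $G_i$ is a floor of surface type over $G_{i+1}$, then $G_{i+1}$ is a retract of $G_i$ and a free product of conjugates of the bottom groups. The subgroup $B$ is conjugate into one of these in $G_i$, hence also in $G_{i+1}$. By free indecomposability, so is $C$. Thus the tower is relative to $C$, and Fact \ref{Towers}(ii) applies. Such a $C$ is concrete over $B$, hence atomic over $B$.

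It remains to show, under the hypotheses of the proposition, that every core $C$ relative to $B$ is freely indecomposable relative to $B$. Let $C=K*Q_1*\dots*Q_l$ be its Grushko decomposition relative to $B$, with $B\leq K$. No $Q_j$ is cyclic, since $C$ is not a floor relative to $B$. Nor is any $Q_j$ a floor of surface type: adding the other free factors to one of its bottom groups would make $C$ a floor relative to $B$. So the $Q_j$ are one-ended prototypes.

By Fact \ref{Towers}(iii), $C$ and $G$ satisfy the same sentences over $A$. We claim that every solution of $\alpha$ in $C$ is conjugate into $K$. If $A$ meets every anchor, a sentence over $A$ says that every solution is conjugate to one of finitely many given elements of $A$, and the claim follows. If $A$ is anchored, the first paragraph gives $M\prec G$ which is freely indecomposable relative to $A$ and atomic, hence prime, over $A$. So $M$ embeds elementarily in $C$ over $A$. The image lies in $K$ and meets each class defined by $\alpha$, so the claim follows again.

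No non trivial element of $Q_1$ is conjugate into $K$. By Lemma \ref{Anchors}, this forces $l=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Reduction}]
Let $a_1,\dots,a_s\in G$ represent the anchors. They also represent the anchors of the elementary extension $G*\F(\bar u,\bar t)$. So $A'$ is non abelian and meets every anchor, and it is anchored by Proposition \ref{Hull}. Since the anchors lie in $\acl(\emptyset)$, Lemma \ref{Generic} shows that the tuple $\bar d$ of new generators of $A'$ is independent from $G$ over $\emptyset$. Hence $\bar d\ind{A}\bar b\bar c$, and Fact \ref{Fork}(ii) concludes.
\end{proof}

\section{Forking over elementary subgroups}\label{ModelsSec}

Sela \cite[Theorems 4.4 and 4.5]{Sel9} associates to each definable equivalence relation in a torsion-free hyperbolic group a definable multi-function which is constant on classes and separates them. Its values are sets of bounded size of tuples of elements and of classes of \emph{basic} equivalence relations. The basic relations are conjugation, cosets and double cosets of cyclic subgroups, and generalizations of these which were added in the revised version of \cite{Sel9} following observations of Guirardel. All that matters here is that they are given by existential formulas. A class which collects degenerate tuples is $\emptyset$-definable and can be ignored. Enumerating the value of the multi-function, we obtain the form we use.

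\begin{fact}[Sela]\label{EI}
Let $H$ be a non abelian torsion-free hyperbolic group and let $H\prec\M$. Every element of $\M^{eq}$ is interalgebraic over $H$ with a finite tuple of classes of existentially definable equivalence relations.
\end{fact}

\begin{lemma}\label{Intersection}
Let $H$ be an elementary subgroup of non abelian torsion-free hyperbolic groups $N$ and $N'$. Then $N^{eq}\cap N'^{\,eq}=H^{eq}$ in $(N*_HN')^{eq}$.
\end{lemma}
\begin{proof}
Let $D=N*_HN'$. By Lemma \ref{Amalgam}, the three sets in the statement are algebraically closed. By Fact \ref{EI}, it is therefore enough to treat a class of an existential equivalence relation $E$ which has representatives $\bar x$ in $N$ and $\bar x'$ in $N'$. Fix witnesses in $D$ for $E(\bar x,\bar x')$. The formula then holds because of finitely many equations, and because the elements of some finite set $W\subseteq D$ are non trivial.

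The group $D$ is finitely presented, and $H$ is finitely generated and elementary in $D$. So there is a retraction $\rho:D\to H$ which kills no element of $W$. Let $\rho':D\to N$ be the identity on $N$ and $\rho$ on $N'$. As $\rho=\rho\circ\rho'$, the map $\rho'$ kills no element of $W$ either. Hence $E(\bar x,\rho(\bar x'))$ holds, and the class has a representative in $H$.
\end{proof}

\begin{prop}\label{FreeAmalgam}
In the setting of Lemma \ref{Amalgam}, we have $G_1\ind{H}G_2$ in $G_1*_HG_2$.
\end{prop}
\begin{proof}
Amalgamate $G_1$ and copies $G_2^0,G_2^1,\dots$ of $G_2$ along $H$. By Lemma \ref{Amalgam}, all finite subamalgams are elementary in the resulting group. Let $\bar g_i$ be the copy in $G_2^i$ of a generating tuple of $G_2$. Permuting the copies gives automorphisms fixing $G_1$, so $(\bar g_i)$ is indiscernible over $G_1$. Its average type $q$ extends $\tp(\bar g_0/G_1)$.

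By Fact \ref{Fork}(v), the code of each $\phi$-definition of $q$ lies, for some $n$, both in $\dcl(\bar g_0,\dots,\bar g_{n-1})$ and in $\dcl(\bar g_n,\dots,\bar g_{2n-1})$. Lemma \ref{Intersection}, applied to the two corresponding subamalgams, shows that it lies in $H^{eq}$. So $q$ is $H$-invariant and does not fork over $H$.
\end{proof}

The last step follows the pattern of \cite[Theorem 3.4]{PS1}, with Lemma \ref{Domination} in the place of homogeneity.

\begin{proof}[Proof of Theorem \ref{Models}]
The subgroup $H$ meets every anchor. By Proposition \ref{Hull}, $G_{\bar b}$ and $G_{\bar c}$ are elementary in $G$, and atomic over $H\bar b$ and $H\bar c$ respectively. Let $D=G_{\bar b}*_HG_{\bar c}$. By Fact \ref{Towers}(ii), the condition in the theorem means that the natural map $D\to G$ is an elementary embedding. If it is, then $\bar b\ind{H}\bar c$ by Proposition \ref{FreeAmalgam}.

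Conversely, suppose $\bar b\ind{H}\bar c$. Two applications of Lemma \ref{Domination} give $G_{\bar b}\ind{H}G_{\bar c}$ in $G$. The same holds in $D$. Each of the two factors is elementary both in $G$ and in $D$, so it has the same type over $H$ in both. By stationarity, so does the pair. Since the factors generate $D$, the map $D\to G$ is elementary.
\end{proof}

\section{Algebraic closures and Dehn twists}\label{TwistSec}

In this section and the next, $A$ is anchored in $G$, the group $M$ is a core of $G$ relative to $A$, and $\Lambda=\Lambda(M,A)$. By Proposition \ref{Hull}, $M\prec G$ and $M$ is atomic over $A$. We write $[\bar g]$ for the class of a tuple under simultaneous conjugation, seen as an imaginary.

\subsection{The torsor of twists}

Let $z$ range over the Z-type vertices of $\Lambda$ for which $E_z\neq\emptyset$. Choose a lift of $z$ to the tree, and let $\zeta_z$ generate its stabilizer. For each $e\in E_z$ choose a lift adjacent to that of $z$. Let $R_e$ be the stabilizer of its rigid endpoint, and let $\bar r_e$ be a finite generating tuple of $R_e$. Set
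$$a_0=\big([\zeta_z,\bar r_e]\big)_{z,\;e\in E_z},\qquad Y_z=\big[\zeta_z,(\bar r_e)_{e\in E_z}\big],\qquad Y=(Y_z)_z .$$
By the description of twists following Fact \ref{JSJ}, the group $\Mod_A(M)$ fixes $a_0$. So $a_0\in\acl(A)$ by Fact \ref{Orbits}. We put $A_0=A\cup\{a_0\}$. Independence over $A$ is the same as independence over $A_0$.

Let $\X_z$ be the set of classes $[\zeta,(\bar s_e)_{e\in E_z}]$ in $\M^{eq}$ such that $[\zeta,\bar s_e]=[\zeta_z,\bar r_e]$ for each $e$. Consider also the classes $[\zeta,(k_e)_{e\in E_z}]$ with $\zeta$ conjugate to $\zeta_z$ and each $k_e$ in the centralizer $C(\zeta)$. Two such classes are multiplied by choosing representatives with the same $\zeta$ and multiplying the $k_e$. This is well defined because $C(\zeta)$ is abelian. Let $\T_z$ be the quotient of this group by the subgroup where all the $k_e$ are equal. It acts on $\X_z$ by
$$[\zeta,(k_e)_e]+[\zeta,(\bar s_e)_e]=[\zeta,(k_e\bar s_ek_e^{-1})_e].$$
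The action is transitive by the definition of $\X_z$, and free because each $R_e$ has trivial centralizer. Thus $\X=\prod_z\X_z$ is a torsor under the abelian group $\T=\prod_z\T_z$. Both are definable over $a_0$, and $Y\in\X$.

Taking $k_e=\zeta^{n_e}$ embeds in $\T$ the lattice
$$L=\bigoplus_z\Z^{E_z}/\Z(1,\dots,1).$$
Each element of $L$ lies in $\dcl(a_0)$. For $e\in E_z$, the twist $\tau_e$ translates $Y$ by the basis vector of index $e$. The other generators of $\Mod_A(M)$ fix $Y$.

\begin{lemma}\label{Points}
Let $G'$ be a torsion-free hyperbolic elementary extension of $G$, and let $A\leq N\prec G'$. Then $\T(N)=L$ and $\X(N)=Y+L$.
\end{lemma}
\begin{proof}
The element $\zeta_z$ has no proper root in $M$, hence none in $G'$, so its centralizer in $G'$ is $\grp{\zeta_z}$. Thus $\T(G')=L$ and $\X(G')=Y+L$. Now $a_0\in\acl(A)\subseteq N^{eq}$. So $N^{eq}$ contains $L$ and at least one point of $\X$, hence all of $Y+L$.
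\end{proof}

\subsection{The twists which fix a tuple}

Let $N_{\bar b}$ be a core of $G$ relative to $\grp{A,\bar b}$. It is elementary in $G$ and atomic over $A\bar b$. By Lemma \ref{Points}, each tuple $(\zeta_z,(\bar r_e)_{e\in E_z})$ has a conjugate in $N_{\bar b}$, which is unique up to conjugation in $N_{\bar b}$. In this subsection we replace the tuple by such a conjugate.

Call an $N_{\bar b}$-tree \emph{admissible} if it has one orbit of edges, its edge stabilizers are maximal cyclic, and $\grp{A,\bar b}$ is elliptic in it.

\begin{defi}\label{Classes}
Two edges $e,e'\in E_z$ are in the same \emph{$\bar b$-class} if $\grp{\zeta_z,R_e,R_{e'}}$ is elliptic in every admissible $N_{\bar b}$-tree.
\end{defi}

The group $\Aut(N_{\bar b}/A_0\bar b)$ fixes $L$ pointwise, so it acts on $Y+L$ by translations. Let $L_{\bar b}\leq L$ be the group of these translations. The proof of the next proposition also shows how to read the classes from the JSJ decomposition of $N_{\bar b}$.

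\begin{prop}\label{Partition}
The $\bar b$-classes partition each $E_z$. The space $L_{\bar b}\otimes\Q$ is spanned by their characteristic functions.
\end{prop}
\begin{proof}
Write $N=N_{\bar b}$, $B=\grp{A,\bar b}$, and $K_e=\grp{\zeta_z,R_e}$ for $e\in E_z$. The twist of an admissible tree can be taken in $\Aut(N/B)$. Since $a_0\in\acl(A)$, Lemma \ref{Periodic} shows that $K_e$ fixes a vertex of every admissible tree. This vertex is unique, as $K_e$ is non abelian. In particular the twist of an admissible tree fixes $a_0$. If $\grp{\zeta_z}$ is not an edge stabilizer of the tree, then $\zeta_z$ fixes a single vertex. All the $K_e$ with $e\in E_z$ fix this vertex, so the twist fixes $Y_z$.

We go through the generators of $\Mod_B(N)$, starting with the twists about two-sided curves on the surfaces of $\Lambda(N,B)$. Curves bounding a disk or a M\"obius band give the identity. Boundary parallel curves give powers of edge twists. Any other curve is dual to an admissible tree, and its conjugacy class has infinite orbit under $\Aut(N/B)$ because the surface carries a pseudo-Anosov homeomorphism. So such a curve does not represent any $\zeta_z^{\pm1}$, and its twist fixes $Y$.

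Now let $w$ be a Z-type vertex of $\Lambda(N,B)$, with group $\grp\xi$ and adjacent edges $f_1,\dots,f_m$. Subdivide each $f_j$, giving the group $\grp\xi$ to the new vertex and to the half of $f_j$ adjacent to $w$. Collapse all edges other than these $m$ halves, and let $T_w$ be the Bass--Serre tree of the result. By malnormality of $\grp\xi$, the fixed set of $\xi$ in $T_w$ is a star with $m$ edges. Its centre has stabilizer $\grp\xi$, and we call its leaves $v_1,\dots,v_m$. Collapsing all orbits of edges but the $j$-th gives an admissible tree $T_{w,j}$, whose twist is $\tau_{f_j}$.

If $\grp{\zeta_z}$ is not conjugate to $\grp\xi$, then each $\tau_{f_j}$ fixes $Y_z$. There is at most one other $z$, by Fact \ref{JSJ}(i) and because $M\prec G$. For this $z$ we may assume $\grp{\zeta_z}=\grp\xi$. Each $K_e$ with $e\in E_z$ is elliptic in all the $T_{w,j}$, hence in $T_w$. Being non abelian and containing $\xi$, it fixes a unique leaf $v_{j(e)}$. Then $\tau_{f_j}$ translates $Y$ by plus or minus the characteristic function of $\{e\in E_z: j(e)=j\}$.

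Let $\mathcal P_z$ be the partition of $E_z$ by the value of $j(e)$ if $\grp{\zeta_z}$ is conjugate to a Z-type group of $\Lambda(N,B)$, and the partition with one part otherwise. We have shown that $\Mod_B(N)$ fixes $a_0$, and that its translations are generated by the characteristic functions of the parts of the $\mathcal P_z$. By Fact \ref{JSJ}(iii), these functions span $L_{\bar b}\otimes\Q$.

It remains to identify the parts with the classes. If $e,e'$ lie in the same part, then $[\zeta_z,\bar r_e,\bar r_{e'}]$ is fixed by $\Mod_B(N)$, so $\grp{K_e,K_{e'}}$ is elliptic in every admissible tree by Lemma \ref{Periodic}. Otherwise the unique fixed vertices of $K_e$ and $K_{e'}$ in $T_{w,j(e)}$ are distinct, so $\grp{K_e,K_{e'}}$ is not elliptic in that tree.
\end{proof}

\begin{cor}\label{Forest}
The group $L_{\bar b}+L_{\bar c}$ has finite index in $L$ if and only if every $\Gamma_z(\bar b,\bar c)$ is a forest.
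\end{cor}
\begin{proof}
Let $V_{\bar b},V_{\bar c}\leq\Q^{E_z}$ be the spaces of functions which are constant on the $\bar b$-classes and on the $\bar c$-classes. By Proposition \ref{Partition}, the index is finite if and only if $V_{\bar b}+V_{\bar c}=\Q^{E_z}$ for every $z$. The graph $\Gamma_z(\bar b,\bar c)$ has $|E_z|$ edges, $\dim V_{\bar b}+\dim V_{\bar c}$ vertices and $\dim(V_{\bar b}\cap V_{\bar c})$ components. So the codimension of $V_{\bar b}+V_{\bar c}$ is the first Betti number of the graph.
\end{proof}

\begin{lemma}\label{Coset}
There is an $a_0$-definable subgroup $\T_{\bar b}\leq\T$ with $\T_{\bar b}(G)=L_{\bar b}$ such that the coset $Y+\T_{\bar b}$ is definable over $A_0\bar b$ and isolates $\tp(Y/A_0\bar b)$.
\end{lemma}
\begin{proof}
By Fact \ref{Orbits}, $\tp(Y/A_0\bar b)$ is isolated by a set $\X'\subseteq\X$ with $\X'(N_{\bar b})=Y+L_{\bar b}$. Let $\T_{\bar b}=\X'-Y$. Its points in the model $N_{\bar b}$ form the group $L_{\bar b}$, so it is a subgroup of $\T$. By Lemma \ref{Points} it has the same points in $G$. By Fact \ref{Fork}(vi) it is definable over $\{a_0\}\cup L$, hence over $a_0$.
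\end{proof}

\section{Forking over anchored sets}\label{MainSec}

\subsection{Doubling the surfaces}

Let $X$ be a graph of spaces for $\Lambda$ in which each surface type vertex is represented by its surface. Take the base point in the space of the base vertex. Form $X^+$ by gluing to $X$, for each of these surfaces $\Sigma$, a copy $\hat\Sigma$ along the identity of the boundary. Exchanging each $\Sigma$ with $\hat\Sigma$ is an involution of $X^+$; let $\hat X$ be the image of $X$. We set
$$M^+=\pi_1(X^+),\qquad \hat M=\pi_1(\hat X),\qquad \hat G=G*_MM^+ .$$
Folding the $\hat\Sigma$ onto the $\Sigma$, one at a time, shows that $M^+$ is a simple tower over $M$. By symmetry it is a simple tower over $\hat M$. So Fact \ref{Towers}(i) and Lemma \ref{Amalgam} show that $\hat G$ is torsion-free hyperbolic, that $G\prec\hat G$, and that $\hat M\prec M^+\prec\hat G$.

The involution gives an isomorphism $M\to\hat M$ fixing $A$. Each tuple $(\zeta_z,(\bar r_e)_{e\in E_z})$ is carried, up to conjugation, by a connected subspace of $X\cap\hat X$. So it is conjugate in $M^+$ to its image. Hence $M$ and $\hat M$ define the same imaginaries $a_0$ and $Y$.

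\begin{prop}\label{Double}
We have $G\ind{A_0Y}\hat M$. Consequently, $\bar b\ind{\hat M}\bar c$ if and only if $\bar b\ind{A_0Y}\bar c$.
\end{prop}
\begin{proof}
Let $S\leq\Mod_A(\hat M)$ be generated by the twists about two-sided curves on the surfaces $\hat\Sigma$, including boundary parallel ones. We first show that $S$ has finite index in $\Aut(\hat M/A_0Y)$.

By Fact \ref{JSJ}(iv), an element of $\Mod_A(\hat M)$ can be written $\sigma\prod_e\tau_e^{n_e}$ with $\sigma\in S$. If it fixes $Y$, then $n_e$ is constant on each $E_z$. Using the relation at $z$, we may assume that this constant is $0$. The remaining $\tau_e$ are twists about edges adjacent to surface type vertices. They are central, and each has a non trivial power in $S$. So $S$ has finite index in the stabilizer of $Y$ in $\Mod_A(\hat M)$, and hence in $\Aut(\hat M/A_0Y)$.

Each generator of $S$ is induced by a homeomorphism of $X^+$ which is the identity on $X$. So it extends to an automorphism of $\hat G$ fixing $G$ pointwise. Let $\bar g$ generate $G$. Then $S$ preserves $\tp(\bar g/\hat M)$, and so fixes each element of its canonical base. These elements lie in $\hat M^{eq}$ and have finite orbits under $\Aut(\hat M/A_0Y)$. As $\hat M$ is atomic over $A$, they lie in $\acl(A_0Y)$ by Fact \ref{Orbits}. This proves the first assertion. The second follows from Fact \ref{Fork}(ii).
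\end{proof}

\subsection{Proof of Theorem \ref{Main}}

Let $\beta$ be the code of $Y+\T_{\bar b}$, and let $\delta$ be the code of $Y+\T_{\bar b}+\T_{\bar c}$. By Lemma \ref{Coset},
$$\beta\in\dcl(A_0\bar b)\cap\dcl(A_0Y),\qquad \delta\in\dcl(A_0\bar b)\cap\dcl(A_0\bar c).$$
Note also that $(\T_{\bar b}+\T_{\bar c})(G)=L_{\bar b}+L_{\bar c}$.

\begin{lemma}\label{If}
Suppose $L_{\bar b}+L_{\bar c}$ has finite index in $L$. Let $\bar b'$ be a tuple in $\M$ such that $\bar b'\equiv_{A_0Y}\bar b$ and $\bar b'\ind{A_0Y}\bar c$. Then $\bar b'\ind{A}\bar c$.
\end{lemma}
\begin{proof}
The set $Y+\T_{\bar b}$ is definable over $\beta$ and isolates $\tp(Y/A_0\bar b')$. So $Y\ind{A_0\beta}\bar b'$ by Fact \ref{Fork}(iii). Since $\beta\in\dcl(A_0Y)$, transitivity gives
\begin{equation}\label{Step}
\bar b'\ind{A_0\beta}\bar c .
\end{equation}

The group $\T_{\bar b}+\T_{\bar c}$ has finite index in $\T$, because this holds for the points in $G$. So $\delta\in\acl(A_0)$. Any $\beta'\equiv_{A_0\delta}\beta$ is the code of a coset of $\T_{\bar b}$ contained in $Y+\T_{\bar b}+\T_{\bar c}$. This coset meets $Y+\T_{\bar c}$ in some point $Y'$. By Lemma \ref{Coset} we have $Y'\equiv_{A_0\bar c}Y$, whence $\beta'\equiv_{A_0\bar c}\beta$. Thus $\tp(\beta/A_0\delta)$ has a unique extension to $A_0\bar c$, and $\beta\ind{A_0}\bar c$. Together with (\ref{Step}), this gives $\bar b'\ind{A_0}\bar c$.
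\end{proof}

\begin{lemma}\label{OnlyIf}
If $\bar b\ind{A}\bar c$, then $L_{\bar b}+L_{\bar c}$ has finite index in $L$ and $\bar b\ind{A_0Y}\bar c$.
\end{lemma}
\begin{proof}
By Fact \ref{Fork}(i), $\delta\in\acl(A_0)$. The group $\Mod_A(M)$ fixes $A_0$ and translates $Y$ by every element of $L$. So the orbit of $\delta$ under this group is in bijection with $L/(L_{\bar b}+L_{\bar c})$, which is therefore finite.

Let $p=\tp(\bar b/\hat M)$, and let $\bar b'$ realize $p$ with $\bar b'\ind{\hat M}\bar c$. By Proposition \ref{Double}, $p$ does not fork over $A_0Y$, so $\bar b'\ind{A_0Y}\bar c$. By Lemma \ref{If}, $\bar b'\ind{A}\bar c$. The tuples $\bar b$ and $\bar b'$ have the same type over $\acl(A)\subseteq\hat M^{eq}$, so stationarity gives
\begin{equation}\label{Same}
\bar b'\bar c\equiv_{\acl(A)}\bar b\bar c .
\end{equation}

A core of $G$ relative to $\grp{A,\bar b,\bar c}$ is atomic over $A\bar b\bar c$, and $Y$ is one of its imaginaries by Lemma \ref{Points}. So $\tp(Y/A_0\bar b\bar c)$ is isolated by some $\psi(y,\bar b,\bar c)$, where $\psi$ is over $A_0$ and implies $y\in\X$.

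We claim that $\psi(y,\bar b',\bar c)$ has a solution in $Y+L$. The argument is familiar from two-cardinal theorems for stable theories. By Lemma \ref{Points}, $\X(\hat G)=\X(\hat M)=Y+L$. So if $\bar w$ is a tuple in $\hat M$ and $\psi(y,\bar b,\bar w)$ has a solution, it has one in $\hat M^{eq}$. That is,
$$\hat M\models\forall\bar w\,\Big(d_p\bar x\,\exists y\,\psi(y,\bar x,\bar w)\ \rightarrow\ \exists y\,d_p\bar x\,\psi(y,\bar x,\bar w)\Big).$$
The same sentence holds in $\hat G$. Its premise is true for $\bar w=\bar c$, by (\ref{Same}) and the choice of $\bar b'$. So some $Y_1\in\X(\hat G)$ satisfies $d_p\bar x\,\psi(Y_1,\bar x,\bar c)$. Since $Y_1\in\hat M^{eq}$, this means that $\psi(Y_1,\bar b',\bar c)$ holds, as claimed.

By (\ref{Same}) and isolation, $Y_1\bar b'\bar c\equiv_{A_0}Y\bar b\bar c$. Now $Y_1-Y\in L\subseteq\dcl(A_0)$, so $Y_1$ and $Y$ are interdefinable over $A_0$. Hence $\bar b'\ind{A_0Y_1}\bar c$, and therefore $\bar b\ind{A_0Y}\bar c$.
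\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
By Lemma \ref{If} with $\bar b'=\bar b$, and Lemma \ref{OnlyIf}, we have $\bar b\ind{A}\bar c$ if and only if $\bar b\ind{A_0Y}\bar c$ and $L_{\bar b}+L_{\bar c}$ has finite index in $L$. These conditions are equivalent to (i) and (ii), by Proposition \ref{Double} and Corollary \ref{Forest} respectively.
\end{proof}

\subsection{Free products of prototypes}

A free product of one-ended prototypes and a free group is not a floor of surface type, so its relative cores are free factors with free complements (see \cite[Theorem 2.7]{GLS} and its proof). This class of groups is preserved by the construction of Theorem \ref{Reduction}. The following proposition therefore covers all parameter sets in these groups. It also covers the case $G=M$.

\begin{prop}\label{NoEI}
If $G=M*\F$ with $\F$ free, then Theorem \ref{Models} for the pair $\hat M\prec\hat G$ holds without appeal to Fact \ref{EI}.
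\end{prop}
\begin{proof}
We need Proposition \ref{FreeAmalgam} for $H=\hat M$ and elementary subgroups $G_1,G_2$ of $\hat G$ containing $\hat M$. By Lemma \ref{Amalgam}, applied twice, $G_1*_{\hat M}G_2\prec\hat G*_{\hat M}\hat G$. So we may take $G_1$ and $G_2$ to be two copies $M_i^+*\F_i$ of $\hat G$. By Lemma \ref{Generic} with $s=0$, it is then enough to show that $M_1^+\ind{\hat M}M_2^+$ in $M_1^+*_{\hat M}M_2^+$.

This amalgam is the double of $M_1^+$ with respect to its core $\hat M$, and the new copy of the core is the copy $M_2$ of $M$ in $M_2^+$. So Proposition \ref{Double} gives $M_1^+\ind{A_0Y}M_2$, whence $M_1^+\ind{\hat M}M_2$. By Lemma \ref{Domination}, it remains to see that $M^+$ is atomic over $\grp{M,\hat M}$.

Let $N$ be a core of $M^+$ relative to this subgroup. By Proposition \ref{Hull} it is atomic over $\grp{M,\hat M}$ and elementary, hence malnormal. For each non surface vertex $v$ of $\Lambda$, let $t_v$ be a loop which goes to the space of $v$ along a path in $X$, and returns along the image of that path in $\hat X$. The group $M^+$ is generated by $M$, $\hat M$ and the $t_v$. Each $t_v$ conjugates a vertex group of $\hat M$ to one of $M$, so it lies in $N$. Thus $N=M^+$.
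\end{proof}

\section{Examples and further remarks}\label{ExSec}

Our first example shows that cycles of every even length occur in condition (ii), already in free groups.

\begin{ex}\label{Cycle}
Let $k\geq1$, let $G$ be free on $\zeta,x_1,\dots,x_{2k-1}$, and put $x_0=1$. Indices are read modulo $2k$. Let $A$ be generated by the elements $x_i\zeta x_i^{-1}$. Free factors are malnormal, so no proper free factor contains $A$, and $M=G$. The decomposition $\Lambda$ has one rigid vertex with group $A$, one Z-type vertex $z$, and $2k$ edges between them. There are no surfaces, so $\hat M=\hat G$ and condition (i) always holds.

Let $y_i=x_{i+1}x_i^{-1}$, and take
$$\bar b=(y_0,y_2,\dots,y_{2k-2}),\qquad\bar c=(y_1,y_3,\dots,y_{2k-1}).$$
The automorphisms fixing $A$ are the maps $x_i\mapsto x_i\zeta^{n_i-n_0}$. Such a map fixes $y_i$ if and only if $n_i=n_{i+1}$. By Proposition \ref{Partition}, the $\bar b$-classes are the pairs $\{2j,2j+1\}$ and the $\bar c$-classes are the pairs $\{2j+1,2j+2\}$. So $\Gamma_z(\bar b,\bar c)$ is a cycle of length $2k$. The tuples fork over $A$, and they become independent as soon as one coordinate is deleted.

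The forking can be checked by hand. Read $y_{2k-1}\cdots y_1y_0=1$ as a formula in $\bar b$ with parameters $\bar c$. The automorphisms $x_{2k-1}\mapsto x_{2k-1}\zeta^n$ fix $A$ and move only the last coordinate of $\bar c$. They produce pairwise inconsistent instances of this formula.

For $k=2$, the classes are exactly the blocks of the minimal subgraphs in the sense of \cite{PS2}. A block of $\bar b$ meets a block of $\bar c$ in a single edge, which is an envelope of the rigid vertex. So the condition of \cite[Theorem 1]{PS2}, as worded in the arXiv version, holds although the tuples fork. It has to be strengthened to exclude cycles. The same applies to the condition of \cite[Theorem 2]{PS1} in its 2013 wording, since $\Lambda$ has only one vertex which is not of Z-type.
\end{ex}

In the second example the group is neither free nor concrete over the parameters.

\begin{ex}
Let $G=\grp{e_1,e_2,e_3,e_4\mid[e_1,e_2]=[e_3,e_4]}*\grp u$, let $h=[e_1,e_2]$, and let $A=\grp{h,u}$. Then $M=\grp{e_1,e_2,u}$ is a core relative to $A$, and it is freely indecomposable relative to $A$. The decomposition $\Lambda$ is a segment joining $A$ to a punctured torus through the Z-type vertex $\grp h$. The set $E_z$ has one element, so (ii) always holds.

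The double $\hat G$ contains three punctured tori glued along $h$. For $\bar b=(e_1,e_2)$ and $\bar c=(e_3,e_4)$, the groups $\grp{\hat M,\bar b}$ and $\grp{\hat M,\bar c}$ are relative cores, and $\hat G$ is their amalgam along $\hat M$. So $\bar b\ind{A}\bar c$. By Lemma \ref{Generic} and Fact \ref{Fork}(ii) we may drop $u$: the two halves of a surface of genus $2$ are independent over the curve which separates them.
\end{ex}

Imaginaries entered the proof of Theorem \ref{Models} only through Proposition \ref{FreeAmalgam}. We saw that they can be avoided for floors of free product type and for doubled surfaces. This suggests the following.

\begin{question}
Can Proposition \ref{FreeAmalgam} be proved for an arbitrary floor of surface type without Fact \ref{EI}?
\end{question}

\end{document}
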